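\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Prp}[Lma]{Proposition}
\newtheorem{Thm}[Lma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\RRS}{\mathrm{RRS}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title{Collection does not imply Reflection in intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

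\begin{abstract}
We show that intuitionistic Zermelo--Fraenkel set theory $\IZF$, with Collection, Power Set and full Separation, does not prove the Reflection schema, provided a weakly compact cardinal is consistent with $\ZFC$. This remains so when Aczel's Relation Reflection Scheme is added. The proof constructs a Kripke model with a permutation model at the root and copies of an Ehrenfeucht--Mostowski model of $\ZF$ at the leaves. In this model a certain definable relation directs the universe but directs no inhabited set. The latter fact reduces to a statement about words in homeomorphisms of an interval, which we prove by a fixed point argument.
\end{abstract}

\section{Introduction}

A set $b$ \emph{reflects} a formula $\varphi(\vec x)$ if
\[
  \forall \vec x \in b\,\bigl(\varphi(\vec x) \leftrightarrow \varphi^b(\vec x)\bigr),
\]
where $\varphi^b$ is $\varphi$ with all quantifiers restricted to $b$. The schema of \emph{Reflection} states, for each $\varphi$, that every set belongs to a transitive set which reflects $\varphi$. Over the other axioms of set theory, Reflection implies Collection and Collection implies Replacement. Classically the three are equivalent, by the L\'evy--Montague argument: pass to the least rank which contains all the witnesses needed so far, and repeat $\omega$ times. Intuitionistically there need not be a least such rank. Collection allows each single step, but provides no evident way of taking infinitely many.

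In 1973 Friedman~\cite{Friedman} showed that $\IZF$, the intuitionistic theory formulated with Collection, is equiconsistent with $\ZF$. In 1985 Friedman and \v{S}\v{c}edrov~\cite{FS} proved that Replacement does not intuitionistically imply Collection. Whether Collection implies Reflection has, to our knowledge, been open since then. Lubarsky~\cite[\S5]{LubIKP} notes that the lack of Reflection already blocks the usual construction of admissible sets in $\IZF$.

The known negative results omit Power Set. Reflection fails in a Kripke model of Lubarsky~\cite{LubCZF} (2005) for constructive set theory with full Separation. S.-D.~Friedman, Gitman and Kanovei~\cite{FGK} (2019) showed that it can fail in classical $\ZFC$ without Power Set. In another direction, Aczel~\cite{Aczel} (2008) isolated the Relation Reflection Scheme $\RRS$, a consequence of Reflection which asserts that a \emph{unary} closure process can be iterated $\omega$ times.

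We prove that Reflection is not derivable in $\IZF$, nor in $\IZF+\RRS$, assuming the consistency of a weakly compact cardinal. What fails is closure under a \emph{binary} process.

In our Kripke model the ranks at each leaf are measured by real numbers. A set at the root therefore has a height which is a real function on the leaves. A group of symmetries acts on these functions. Some symmetries compress large heights into a bounded range, and this gives Collection. Others, called twists, fix finitely many given functions and are otherwise essentially arbitrary. A reflecting set would contain, with any $x$, a twisted copy $hx$ and a common successor of the two. We define successors so that one of them yields an interval lying above both $x$ and $hx$ at every leaf, described at all leaves by the same finitely many group words. A fixed point argument shows that such an interval must, at some leaf, overshoot the bound on the reflecting set.

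\subsection{Outline}

Section~\ref{sec:prel} fixes the theories and reduces the problem to a principle about directed relations. Section~\ref{sec:words} proves the result on homeomorphisms and involves no set theory. Section~\ref{sec:model} constructs the model and verifies $\IZF+\RRS$. Section~\ref{sec:rel} defines the relation and shows that it directs no set. The main theorem is stated and proved in section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prel}

$\IZF$ is the intuitionistic theory with Extensionality, Pairing, Union, Infinity and Power Set, and the schemata of Separation, Set Induction and Collection,
\[
  \forall x\in a\,\exists y\,\varphi(x,y) \to \exists b\,\forall x\in a\,\exists y\in b\,\varphi(x,y).
\]
All schemata allow parameters. For a definable class $A$, the scheme $\RRS$ reads
\[
  \forall x\in A\,\exists y\in A\,\varphi(x,y) \to
  \forall a\subseteq A\,\exists b\,\bigl(a\subseteq b\subseteq A \land \forall x\in b\,\exists y\in b\,\varphi(x,y)\bigr).
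\]
A relation $\varphi$ \emph{directs} a class $B$ if
$\forall x,x'\in B\,\exists y\in B\,(\varphi(x,y)\land\varphi(x',y))$.
Let $\Dir$ be the schema: if $\varphi$ directs the universe, then it directs some inhabited set.

\begin{Lma}\label{lma:dir}
Over $\IZF$, Reflection implies $\Dir$.
\end{Lma}
\begin{proof}
Let $\psi$ be $\varphi(x,y)\land\varphi(x',y)$. Take a transitive $b$ which contains $0$, $1$ and the parameters, and which reflects $(i=j\land\psi)\lor(i\neq j\land\exists y\,\psi)$. Then $b$ reflects both $\psi$ and $\exists y\,\psi$. So if $\varphi$ directs the universe, it directs $b$.
\end{proof}

We work in $\ZFC$, and from section~\ref{sec:model} onwards we assume a weakly compact cardinal $\kappa$. We use only that $\kappa$ is inaccessible and that $\kappa\to(\kappa)^n_2$ for all finite $n$. We write $\Aut(\R)$ for the group of increasing bijections of $\R$, $\one_I$ for the indicator function of $I$, and $F^+,F^-$ for the positive and negative parts of a real function $F$. A \emph{word} is a group word, so inverses of letters are allowed.

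\begin{Thm}[Kakutani--Fan--Glicksberg \cite{Fan,Glicksberg}]\label{thm:fix}
Let $H$ be a nonempty compact convex subset of a Banach space. Suppose that $\Theta$ assigns a nonempty convex subset of $H$ to each point of $H$ and has closed graph. Then $c\in\Theta(c)$ for some $c\in H$.
\end{Thm}

\section{Words in homeomorphisms of an interval}\label{sec:words}

Fix a real $L\geq 3$ and a finite set $\Gamma$ of letters. For each $\gamma\in\Gamma$, let $[0,L]$ be cut into finitely many closed intervals, the \emph{cells} of $\gamma$. Let each cell have a prescribed image, given by some increasing homeomorphism of $[0,L]$. Some cells, each equal to its image, are declared \emph{frozen}, and the others are \emph{free}. A \emph{choice} interprets each $\gamma$ as an increasing homeomorphism of $[0,L]$ which maps every cell onto its prescribed image and is the identity on frozen cells.

Suppose that a letter $h\in\Gamma$ has a free cell $[a,m]$ with image $[a,m]$, and let $a<r<m$. The next result says in particular that no word maps $[2,3]$ into $[\max(r,h(r)),m]$ under every choice. We need it for signed sums of words.

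\begin{Prp}\label{prp:words}
Let $w_1,\dots,w_d$ be words over $\Gamma$ and let $\varepsilon_1,\dots,\varepsilon_d\in\{1,-1\}$ have sum $1$. It is impossible that, for every choice and every $t\in[2,3]$,
\begin{equation}\label{eq:rho}
  \rho:=\sum_{\nu}\varepsilon_\nu\one_{w_\nu[2,t]}\ \leq\ \one_{[\max(r,h(r)),\,m]}\qquad\text{almost everywhere.}
\end{equation}
\end{Prp}
\begin{proof}
Suppose \eqref{eq:rho} always holds. Fix $\delta>0$ such that $3\delta$ is smaller than $1$, than $r-a$, and than the lengths of all free cells and their images. Let $\eta>0$ be small, in a sense depending only on the data of the proposition and on $\delta$.

\emph{The space of choices.} As in Minty~\cite{Minty}, parametrise the graph of $\gamma$ by the sum of the coordinates. Thus for $s\in[0,2L]$, the point $(\gamma_0(s),\gamma_1(s))$ is the point of the graph with $\gamma_0(s)+\gamma_1(s)=s$. The parameter interval of a cell does not depend on the choice. Let $U_\gamma$ be the union of the parameter intervals of the free cells.

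Let $H$ be the set of choices with $\gamma_0',\gamma_1'\geq\eta$ almost everywhere, for all $\gamma$. Identify a choice with the tuple $(\gamma_0)_{\gamma\in\Gamma}$. Then $H$ is a compact convex subset of $C[0,2L]^\Gamma$. It contains the piecewise affine choice if $\eta$ is small. The maps $\gamma=\gamma_1\circ\gamma_0^{-1}$ and their inverses depend continuously on the point of $H$.

\emph{Accounting for lengths.} Fix $(c,t)\in H\times[2,3]$, and apply the letters of $w_\nu$ to $[2,t]$ one at a time. A step which applies $\gamma^{e}$, $e=\pm1$, to an interval $I$ uses an arc of the graph of $\gamma$. If $J$ is the parameter interval of that arc, then
\[
  |I|-|\gamma^{e}I|=e\int_J(\gamma_0'-\gamma_1').
\]
Let $F_{\gamma,0}$ be the sum of the functions $\varepsilon_\nu e\one_J$ over all $\nu$ and all steps with letter $\gamma$. Put $F_{\gamma,1}=-F_{\gamma,0}$ for $\gamma\neq h$, and $F_{h,1}=\rho\circ h_1-F_{h,0}$. Since $\sum\varepsilon_\nu=1$ and $\int\rho=\int(\rho\circ h_1)h_1'$, telescoping gives
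\begin{equation}\label{eq:tel}
  t-2=\sum_{\gamma}\int_0^{2L}\bigl(F_{\gamma,0}\gamma_0'+F_{\gamma,1}\gamma_1'\bigr).
\end{equation}
The $F_{\gamma,i}$ are integer-valued step functions, bounded in absolute value by a constant $C$ which depends only on the words. As elements of $L^1$ they depend continuously on $(c,t)$, and they vanish when $t=2$. By \eqref{eq:rho}, almost everywhere
\begin{equation}\label{eq:sum}
  F_{\gamma,0}(s)+F_{\gamma,1}(s)\leq
  \begin{cases}
    1&\text{if $\gamma=h$ and $h_0(s),h_1(s)\in[r,m]$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
In particular the two integers are never both positive. On a frozen cell $\gamma_0'=\gamma_1'=\frac12$, so the integrand in \eqref{eq:tel} is at most $0$ there. Hence
\begin{equation}\label{eq:W}
  0\leq t-2\leq W^+-W^-,\qquad\text{where }\ 
  W^{\pm}=\sum_{\gamma,i}\int_{U_\gamma}F^{\pm}_{\gamma,i}\,\gamma_i'.
\end{equation}

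\emph{The fixed point.} The \emph{cost} of $\tilde c\in H$ against $(c,t)$ is $\sum_{\gamma,i}\int_{U_\gamma}F^+_{\gamma,i}\,\tilde\gamma_i'$, where the $F_{\gamma,i}$ come from $(c,t)$ and the $\tilde\gamma_i$ from $\tilde c$. The cost is affine in $\tilde c$. It is continuous in $\tilde c$ because the $F^+_{\gamma,i}$ are step functions, and jointly continuous because $0\leq\tilde\gamma_i'\leq1$.

Let $\Theta(c,t)$ consist of the pairs $(\tilde c,\tilde t)\in H\times[2,3]$ such that $\tilde c$ has least cost against $(c,t)$, and $\tilde t=3$ if $W^+<\delta$, and $\tilde t=2$ if $W^+>\delta$. (The second coordinate plays the part of the parameter in a Leray--Schauder continuation.) Theorem~\ref{thm:fix} gives a fixed point $(c,t)$, which we now keep.

If $W^+>\delta$, then $t=2$ and so $W^+=0$. If $W^+<\delta$, then $t=3$ and so $W^+\geq1$ by \eqref{eq:W}. Both are absurd. Thus $W^+=\delta$, and $W^-\leq\delta$ by \eqref{eq:W}.

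\emph{The contradiction.} We claim that $\gamma_i'=\eta$ almost everywhere on the part of $U_\gamma$ where $F_{\gamma,i}>0$. This gives $W^+\leq4LC|\Gamma|\eta<\delta$ and finishes the proof.

Suppose instead that $\{F_{\gamma,i}>0,\ \gamma_i'>\eta\}$ has positive measure in the parameter interval $J$ of a free cell. On this set $F_{\gamma,1-i}\leq0$, so lowering $\gamma_i'$ there strictly lowers the cost. Raising $\gamma_i'$ where $F_{\gamma,i}\leq0$ does not raise the cost. If $\{F_{\gamma,i}\leq0,\ \gamma_{1-i}'>\eta\}$ also had positive measure in $J$, we could do both while preserving $\int_J\gamma_i'$ and staying in $H$. Since $c$ has least cost, it follows that $\gamma_{1-i}'=\eta$ almost everywhere on $J\cap\{F_{\gamma,i}\leq0\}$.

Let $D=J$, unless $J$ belongs to the cell $[a,m]$ of $h$, in which case let $D=\{s\in J: h_{1-i}(s)<r\}$. By \eqref{eq:sum}, $F_{\gamma,i}>0$ implies $F_{\gamma,1-i}\leq-1$ almost everywhere on $D$. Therefore
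\[
  3\delta\leq\int_D\gamma_{1-i}'\leq W^-+2L\eta\leq\delta+2L\eta,
\]
which is false for small $\eta$. This proves the claim.
\end{proof}

\section{A Kripke model of IZF}\label{sec:model}

\subsection{The leaves}

When $\Aut(\R)$ acts on a set, a finite $A\subseteq\R$ \emph{supports} an element $e$ if every $\pi$ which fixes $A$ pointwise fixes $e$. We write $\supp e$ for the least support of $e$. The \emph{height} of $e$ is $\hgt e=\max\supp e$, where $\max\emptyset=-\infty$.

The following lemma is the Ehrenfeucht--Mostowski construction~\cite{EM}, applied to indiscernibles of the kind used by Paris and Harrington~\cite{PH}. For closely related models see Enayat~\cite{Enayat}.

\begin{Lma}\label{lma:M}
There are a model $M$ of $\ZF$, an action of $\Aut(\R)$ on $M$ by automorphisms, and distinct elements $v_t\in M$, $t\in\R$, with $\pi v_t=v_{\pi(t)}$, such that:
\begin{enumerate}
\item every element has a least support, and each finite set supports only countably many elements;
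\item if $\hgt e<t$, then $M\models e\in v_t$;
\item if $M\models\rk e\leq\rk e'$, then $\hgt e\leq\hgt e'$.
\end{enumerate}
\end{Lma}
\begin{proof}
Expand $(V_\kappa,\in)$ by countably many functions to a structure with built-in Skolem functions. There are $\kappa$ many $\alpha<\kappa$ with $V_\alpha$ closed under them. Given a formula $\theta$, colour an increasing tuple $(\alpha,\vec\beta,\vec\gamma)$ of such ordinals according to whether
\[
  \forall\vec u\in V_\alpha\,\bigl(\theta(\vec u,\vec\beta)\leftrightarrow\theta(\vec u,\vec\gamma)\bigr).
\]
Finitely many such colourings have a common homogeneous set of size $\kappa$. On it the answer is always yes, since there are fewer than $\kappa$ relations on $V_\alpha$. By comparison with a third, later tuple, the equivalence then holds for any two increasing tuples above $\alpha$ from this set.

By compactness some elementarily equivalent structure has ordinals $c_t$, increasing in $t\in\R$, with the following properties. Each $v_t:=V_{c_t}$ is closed under the Skolem functions, and the $c_s$ with $s>t$ are order indiscernibles over the members of $v_t$. Let $M$ be the Skolem hull of the $c_t$, with $\pi$ acting by $c_t\mapsto c_{\pi(t)}$. Every element has a finite support.

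Least supports exist as in Mostowski's ordered model~\cite[Ch.~4]{Jech}. Let $A$ and $B$ support $e$ and let $a\in A\setminus B$. For $\pi$ fixing $A\setminus\{a\}$ pointwise, $\pi e$ is a function of $\pi(a)$, which ranges over an open interval. This function takes the same value at two points, as some such $\pi$ fixes $B$ and moves $a$. Any two increasing pairs in the interval are conjugate over $A\setminus\{a\}$, so the function is constant. Thus $A\setminus\{a\}$ supports $e$, and by induction so does $A\cap B$. An element supported by $A$ is determined by a Skolem term and the order type of its indices over $A$. This proves (1).

If $\hgt e<t$, move the indices in a term for $e$ below $t$ by some $\pi$ fixing $\supp e$. Since $v_t$ is closed under the Skolem functions, (2) follows.

Conversely, let $e\in v_t$. Write $e=\tau(c_{\vec s},c_{\vec u})$ with $\vec s\leq t<\vec u$, and take $t'$ with $t<t'<\vec u$. By indiscernibility over $v_{t'}$ we may replace $\vec u$ by a disjoint, later tuple. So $\vec s$ supports $e$, and $\hgt e\leq t$. Now if $\rk e\leq\rk e'$, then $e\in v_t$ for every $t>\hgt e'$ by (2), and (3) follows.
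\end{proof}

Note that $\supp\pi e=\pi[\supp e]$. Hence $\pi e=\pi'e$ if and only if $\pi$ and $\pi'$ agree on $\supp e$. Also $\supp v_t=\{t\}$.

\subsection{Assignments}

We generate a countable set of symbols and terms by simultaneous recursion. There are \emph{constants} $j$ and \emph{variables} $\xi_n$, for $j,n\in\N$. There is a \emph{compressor} $g_{j,l}$ for all natural numbers $j<l$. For each $j\in\N$ and each finite set $E$ of terms already formed, there are countably infinitely many new \emph{twists of type $(j,E)$}. Compressors and twists are called \emph{letters}. A \emph{term} is a word in the letters applied to a constant or variable.

\begin{Def}\label{def:Z}
An \emph{assignment} $z$ gives the constant $j$ the value $j$, each variable a value in $[2,3]$, and each letter $\gamma$ a value $\gamma_z\in\Aut(\R)$. This gives each term $\sigma$ a value $\sigma(z)$, and we put $E(z)=\{\sigma(z):\sigma\in E\}$. We require that
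\begin{enumerate}
\item the value of $g_{j,l}$ is the identity outside $(j,l+1)$ and maps $l$ to $j+1$;
\item the value of a twist of type $(j,E)$ fixes $(-\infty,j]\cup\N\cup E(z)$ pointwise.
\end{enumerate}
$Z$ is the set of all assignments.
\end{Def}

We regard terms and words as functions on $Z$. The words then form a group $G$ which acts on the terms. Let $G_E$ be the subgroup fixing each term of $E$. It contains all twists of type $(j,E)$. Each word fixes $0$ and all sufficiently large integers, uniformly in $z$. So each term is nonnegative and bounded on $Z$.

A set of symbols is \emph{closed} if with each twist it contains the symbols occurring in its type. The closure of a finite set is finite. A symbol is \emph{fresh} for finitely many terms or symbols if it lies outside the closure of the symbols involved. Since the identity is always a permitted value for a twist, we have the following.

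\begin{Lma}\label{lma:fresh}
Let $z\in Z$, let $k$ be a twist of type $(j,E)$ which is fresh for the terms $\vec\sigma$, and let $\pi\in\Aut(\R)$ fix $(-\infty,j]\cup\N\cup E(z)$ pointwise. Then some $z'\in Z$ has $k_{z'}=\pi$ and $\vec\sigma(z')=\vec\sigma(z)$.
\end{Lma}
\begin{proof}
Give $k$ the value $\pi$, and give the identity to all other twists which are fresh for $\vec\sigma$ and $E$.
\end{proof}

Let $K$ be the set of functions $Z\to M$ of the form $z\mapsto\Phi(\vec\sigma(z))$, where $\vec\sigma$ is an $r$-tuple of terms and $\Phi\colon\R^r\to M$ is $\Aut(\R)$-equivariant. An example is $v_\sigma\colon z\mapsto v_{\sigma(z)}$. We fix such a representation for each $f\in K$ and speak of \emph{the terms of $f$}.

The value $\Phi(\vec t\,)$ is supported by $\vec t$. Conversely, every element supported by $\vec t$ is $\Phi(\vec t\,)$ for some equivariant $\Phi$, since $\Phi$ can be prescribed separately on each order type. By Lemma~\ref{lma:M}(1) there are only countably many $\Phi$.

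The set $K$ is closed under pointwise application of equivariant operations on $M$, and so of definable ones. The group $G$ acts on $K$ by $(gf)(z)=g_z f(z)$.

\subsection{The root}

A \emph{name} is, recursively, a pair $x=(x^0,x^1)$ where $x^1\in K$ and $x^0$ is a set of names such that $M\models y^1(z)\in x^1(z)$ for all $y\in x^0$ and $z\in Z$. We write $x(z)$ for $x^1(z)$. The group $G$ acts on names by $gx=(\{gy:y\in x^0\},gx^1)$, preserving their rank in this recursion. A finite set $E$ of terms \emph{supports} $x$ if $G_E$ fixes $x$. Let $N$ be the class of names which hereditarily have a support. It is closed under $G$.

\begin{Def}
The Kripke model has a root and, immediately above it, one leaf for each $z\in Z$. The root has domain $N$, with $y$ a member of $x$ when $y\in x^0$. Each leaf carries $M$, and the transition map to the leaf $z$ is $x\mapsto x(z)$. Equality is identity at each node. We write $\Vdash\varphi$ for forcing at the root.
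\end{Def}

Forcing at a leaf is truth in $M$. Each $g\in G$ is an automorphism of the whole model, acting as $g_z$ at the leaf $z$. Hence $\Vdash\varphi(\vec x)$ if and only if $\Vdash\varphi(g\vec x)$.

Say that $x$ is \emph{below} $j\in\N$ if $\hgt x(z)<j$ for all $z$. Every name is below some $j$, because terms are bounded. If $x$ is below $j$, then so are the members of $x^0$, by Lemma~\ref{lma:M}(3). A \emph{root set} is a set of the form $x^0$ with $x\in N$.

\begin{Lma}\label{lma:below}\leavevmode
\begin{enumerate}
\item If $x$ is below $j$ and every $g_z$ is the identity on $(-\infty,j]$, then $gx=x$.
\item A set $X\subseteq N$ is a root set if and only if it is invariant under some $G_E$ and its members are below a common $j$.
\end{enumerate}
\end{Lma}
\begin{proof}
Part (1) is an induction on $x$. For the nontrivial direction of (2), use the name $(X,v_j)$.
\end{proof}

\begin{Thm}\label{thm:IZF}
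The root forces $\IZF+\RRS$.
\end{Thm}
\begin{proof}
The leaves satisfy $\ZF$, so only instances at the root need attention. Extensionality holds because a name is determined by $x^0$ and the values $x(z)$. If the premise of Set Induction is forced, the conclusion holds at the leaves, and then at the root by induction on names.

Pairing, Union, Separation and Power Set are witnessed by the following names, whose second components are computed in $M$:
\begin{gather*}
  \bigl(\{x,y\},\ z\mapsto\{x(z),y(z)\}\bigr),\qquad
  \bigl(\textstyle\bigcup_{y\in x^0}y^0,\ z\mapsto\bigcup x(z)\bigr),\\
  \bigl(\{y\in x^0:\ \Vdash\varphi(y,\vec p)\},\ z\mapsto\{e\in x(z):\varphi(e,\vec p(z))\}\bigr),\\
  \bigl(\{y\in N:\ \Vdash y\subseteq x\},\ z\mapsto\mathcal P(x(z))\bigr).
\end{gather*}
The last has a set as first component, since $y^0\subseteq x^0$ and $y^1\in K$. Each is supported by a common support of its parameters. Infinity is witnessed by $(\{\check n:n\in\N\},z\mapsto\omega^M)$, where $\check n=(\{\check\imath:i<n\},z\mapsto n^M)$.

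\emph{Collection.} Suppose $\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$, where $a$ and the parameters are below $j$. Let $x\in a^0$ have a witness $y$, which is below some $l>j$. The compressor $g_{j,l}$ fixes $x$ and the parameters, so $g_{j,l}y$ is a witness below $j+1$.

Choose an ordinal $\beta$ such that every $x\in a^0$ has a witness below $j+1$ of rank less than $\beta$. Let $b^0$ consist of all members of $N$ which are below $j+1$ and of rank less than $\beta$. This set is $G_{\{j+1\}}$-invariant. Let $b(z)$ be the least $V_\alpha$ of $M$ which includes $v_{j+1}$ and contains witnesses for all members of $a(z)$. It is defined uniformly from values of members of $K$, so $b\in N$, and $b$ is as required.

\emph{$\RRS$.} Suppose the premise and $a\subseteq A$ are forced, where $a$ and the parameters are below $j$. Call an infinite sequence $(x_i)$ in $N$ a \emph{chain} if $\Vdash x_i\in A\land\varphi(x_i,x_{i+1})$ for all $i$. By choice in the metatheory, each $x_0\in a^0$ begins a chain.

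Take $j=j_0<j_1<\cdots$ with $x_i$ below $j_i$, and put $g_i=g_{j_i,\,j_{i+1}+1}$. Then $g_i$ fixes $x_i$ and the parameters, and maps $j_{i+1}+1$ to $j_i+1$. So the names $g_0\cdots g_{i-1}x_i$ form a chain which begins with $x_0$ and lies below $j+1$.

Choose $\beta$ such that every member of $a^0$ begins a chain of names below $j+1$ of rank less than $\beta$. Let $b^0$ consist of all names which begin such a chain. It is invariant under any $g$ that fixes the parameters and the constant $j+1$. Let $b(z)$ be $A\cap V_\alpha$, computed at the leaf $z$, for the least $\alpha$ such that $v_{j+1}\subseteq V_\alpha$ and each member of $A\cap V_\alpha$ has a $\varphi$-successor in $A\cap V_\alpha$. Then $b\in N$ is as required.
\end{proof}

\section{A relation which directs no set}\label{sec:rel}

\subsection{Definability at the root}

Call a relation on $N$ \emph{root-definable} if it is first-order definable, classically and with parameters, from the relations $\Vdash\chi(\vec x)$. The next lemma is the device of Friedman and \v{S}\v{c}edrov~\cite{FS}; see also~\cite{LubCZF}.

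\begin{Lma}\label{lma:root}
For every root-definable relation there is a formula with parameters in $N$ which holds of all arguments at every leaf, and is forced at the root exactly for the tuples in the relation.
\end{Lma}
\begin{proof}
Let $\psi$ say that the name $(\emptyset,z\mapsto1)$ is inhabited. It is forced at the leaves and not at the root. In the definition of the relation, read negation as implying $\bot$. Then replace $\bot$ by $\psi$ and each $\Vdash\chi$ by $\chi\lor\psi$. Both assertions follow by induction on the definition.
\end{proof}

The ordered pair of $\IZF$ induces an injective, $G$-equivariant, root-definable pairing on $N$. So we may quantify over \emph{root functions}, those whose graph is a root set. We identify $n$ with $\check n$, and $f\in K$ with $(\emptyset,f)$. Every finite subset of $N$ is a root set, so finiteness is expressed by the existence of a root bijection with an initial segment of $\N$. The relation ``$M\models\chi(\vec x(z))$ for all $z$'' is $\Vdash\neg\neg\chi(\vec x)$.

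For $f,f'\in K$, let $\tv{f=f'}\in K$ take the value $1$ where $f(z)=f'(z)$, and $0$ elsewhere. The $\{0,1\}$-valued members of $K$ are fixed by $G$ and have height $-\infty$. For each $z$, those with value $1$ at $z$ therefore form a root set, with a $G$-fixed name whose second component is constantly $2$. These names in turn form a root set. With it as a parameter we can quantify over $z\in Z$ and express $f(z)=f'(z)$.

For $X\subseteq K$ write $X(z)=\{f(z):f\in X\}$. By the above, for root sets $X,Y\subseteq K$ we can express that $X(z)$, or $X(z)\cap Y(z)$, is finite.

\subsection{The relation}

The \emph{pattern} of $f_0,f_1,f_2\in K$ is the triple $(\tv{f_0=f_1},\tv{f_0=f_2},\tv{f_1=f_2})$. Let $T_n$ be the set of patterns of triples from $\{v_\sigma:\sigma\in G\xi_n\}$. Patterns are fixed by $G$, so $\{(n,p):p\in T_n\}$ is a root set.

For $x\in N$, let $K_x$ be the root set of those $f\in K$ with $M\models\rk f(z)\leq\rk x(z)$ for all $z$. A set $X\subseteq K$ is \emph{$x$-small} if it is the range of a root function on $\N\times K_x$. For $y\in N$, put $S^y_n=\{f\in K:(n,f)\in y^0\}$. Note that $\hgt f(z)\leq\hgt y(z)$ for $f\in S^y_n$.

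\begin{Def}
$R(x,y)$ holds if, for all $n\in\N$ and $z\in Z$,
\begin{itemize}
\item[(R1)] the pattern of any three members of $S^y_n$ lies in $T_n$;
\item[(R2)] $S^y_n(z)$ is infinite;
\item[(R3)] $S^y_n(z)\cap X(z)$ is finite for every $x$-small $X$.
\end{itemize}
\end{Def}

This relation is root-definable. Informally, (R1) says that $S^y_n$ resembles part of the orbit of $\xi_n$, and (R2) and (R3) say that it cannot be built from the ranks up to $x$.

\begin{Prp}\label{prp:total}
$R$ directs $N$.
\end{Prp}
\begin{proof}
Given $j\geq1$, we find one $y$ with $R(x,y)$ for all $x$ below $j$. By Lemma~\ref{lma:below}(2) there is $y\in N$ with
\[
  S^y_n=\{v_\sigma:\sigma\in G\xi_n\text{ and }j<\sigma(z)<j+3\text{ for all }z\}.
\]
Then (R1) is immediate.

The term $\sigma=g_{0,j+2}^{-1}\xi_n$ has all its values in $(j+2,j+3)$, and $g=g_{j,j+3}$ maps $(j,j+3)$ onto $(j,j+1)$. So at each $z$ the values of $\sigma,g\sigma,g^2\sigma,\dots$ decrease strictly within $(j,j+3)$. This gives (R2).

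For (R3), let $X$ be the range of a $G_E$-invariant root function on $\N\times K_x$. Every twist of type $(j,E)$ fixes the function and, by Lemma~\ref{lma:below}(1), all its arguments. So it fixes every $f\in X$. Suppose $f\in X$ and $f(z)=v_q$ with $j<q<j+3$. If $q\notin E(z)\cup\N$, Lemma~\ref{lma:fresh} gives such a twist $k$ and an assignment $z'$ with $f(z')=v_q$ and $k_{z'}(q)\neq q$. This contradicts $kf=f$. Hence only finitely many $q$ are possible.
\end{proof}

\begin{Lma}\label{lma:supp}
Suppose $R(x,y)$, and let $E\ni0$ support $y$. For all $n$ and $z$:
\begin{enumerate}
\item some $f\in S^y_n$ has $\supp f(z)\not\subseteq E(z)$;
\item if $f\in S^y_n$ and $p\in\supp f(z)\setminus(E(z)\cup\N)$, then $p\geq\hgt x(z)$.
\end{enumerate}
\end{Lma}
\begin{proof}
Let $\vec\sigma$ be an $r$-tuple of terms, $r\geq1$, and enumerate the equivariant maps $\Phi_i\colon\R^{r+1}\to M$. Send $(i,f')\in\N\times K_x$ to the function $z\mapsto\Phi_i(\vec\sigma(z),q)$, where $q$ is given by $f'(z)=v_q$ if there is such a $q$, and $q=\sigma_1(z)$ otherwise. This is a root function into $K$, so its range $X_{\vec\sigma}$ is $x$-small.

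At every $z$, the set $X_{\vec\sigma}(z)$ contains all elements supported by $\vec\sigma(z)$. Letting $\vec\sigma$ list $E$, we get (1) from (R2) and (R3).

If $\tau$ is a term with $\tau(z)<\hgt x(z)$, then $X_{\vec\sigma}(z)$ also contains all elements supported by $\vec\sigma(z)$ together with $\tau(z)$. To see this, let $f'$ equal $v_\tau$ wherever its rank is at most that of $x$, and $\emptyset$ elsewhere. Then $f'\in K_x$, and $f'(z)=v_{\tau(z)}$ by Lemma~\ref{lma:M}(3).

Suppose (2) fails, and let $\vec\sigma$ be the terms of $f$, so that $p=\sigma_i(z)$ for some $i$. Take an open interval around $p$ which lies below $\hgt x(z)$ and contains no other point of $\vec\sigma(z)$, $E(z)$ or $\N$. Let $\pi$ move $p$ and be the identity outside this interval. By Lemma~\ref{lma:fresh} there are a twist $k$ of type $(0,E)$ and an assignment $z'$ with $k_{z'}=\pi$, $\vec\sigma(z')=\vec\sigma(z)$ and $x(z')=x(z)$.

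For $e\in\N$, the functions $k^ef$ lie in $S^y_n$. Their values at $z'$ are distinct, and each is supported by $\vec\sigma(z')$ together with $(k^e\sigma_i)(z')<\hgt x(z')$. So all these values lie in $X_{\vec\sigma}(z')$, contradicting (R3).
\end{proof}

\subsection{From a directed set to a sum of words}

\begin{Thm}\label{thm:nodir}
$R$ directs no nonempty root set.
\end{Thm}
\begin{proof}
Suppose $R$ directs the nonempty root set $B$. Let its members be below $l$, and let it be $G_E$-invariant, where $E$ contains the constants $0,\dots,l$. We produce words which contradict Proposition~\ref{prp:words}.

\emph{Step 1: an interval which bounds $B$.} Choose $x\in B$ and $z_0\in Z$ so as to maximise the number of $\sigma\in E$ with $\sigma(z_0)<\hgt x(z_0)$. This number is positive, since by Lemma~\ref{lma:supp}(1) some member of $B$ has positive height. Let $a<m$ be the consecutive points of $E(z_0)$ with $a<\hgt x(z_0)\leq m$. There is no integer in $(a,m)$. Fix $r$ with $a<r<\hgt x(z_0)$.

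Let $A$ be the closure of the set of symbols in $E$ and in the terms of $x^1$. Let $Q$ consist of the terms in $E$, the terms of $x^1$, the terms in the types of the twists in $A$, and all their subterms. Both sets are finite. Take a twist $h\notin A$ of type $(0,E)$. Let $Z_0$ be the set of assignments $z$ such that
\begin{itemize}
\item $\sigma(z)=\sigma(z_0)$ for all $\sigma\in Q$;
\item $h_z$ is the identity outside $(a,m)$;
\item every twist outside $A\cup\{h\}$ has the identity as its value.
\end{itemize}
This set is nonempty. For $z\in Z_0$ we have $\hgt x(z)>r$ and $\hgt(hx)(z)>h_z(r)$. By maximality, every member of $B$ has height at most $m$ at $z$.

Since $hx\in B$, there is $y\in B$ with $R(x,y)$ and $R(hx,y)$. Let $E'\supseteq E$ support $y$.

\emph{Step 2: a free variable and two free twists.} Choose $n$ with $\xi_n$ fresh for $A$, $h$ and $E'$. For $z\in Z_0$ and $t\in[2,3]$, let $z[t]$ result from giving $\xi_n$ the value $t$. Every twist whose type involves $\xi_n$ is the identity at $z$. So $z[t]\in Z_0$, and $E'(z[t])=E'(z)$.

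Call $t\in(2,3)$ \emph{generic} for $z$ if, for all words $w$ and $w'$, we have $w_z(t)\notin E'(z)\cup\N$, and $w_z(t)=w'_z(t)$ only when $w_z$ and $w'_z$ agree near $t$. This excludes countably many nowhere dense sets, so the generic points are dense.

Fix $z_1\in Z_0$ and $t_1$ generic for it. By Lemma~\ref{lma:supp}(1), choose $f\in S^y_n$ with $\supp f(z_1[t_1])\not\subseteq E'(z_1)$. For $z\in Z_0$ and $t\in[2,3]$ put
\[
  P(z,t)=\supp f(z[t])\setminus E'(z).
\]
Its points are at most $m\leq l$, so none is an integer. Lemma~\ref{lma:supp}(2), applied to both $x$ and $hx$, gives
\begin{equation}\label{eq:P}
  P(z,t)\subseteq[\max(r,h_z(r)),\,m].
\end{equation}

Take distinct twists $k_1,k_2$ of type $(0,E')$, fresh for $A$, $h$ and the terms of $f$. Then $k_1f,k_2f\in S^y_n$. By (R1), the pattern of $f,k_1f,k_2f$ is that of $v_{u_0\xi_n},v_{u_1\xi_n},v_{u_2\xi_n}$ for some words $u_i$. Multiplying by $u_0^{-1}$, we may assume that $u_0$ is empty.

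Let $z\in Z_0$ and $t\in[2,3]$, and let $\pi_1,\pi_2$ fix $(-\infty,0]\cup\N\cup E'(z)$ pointwise. Giving $k_1,k_2$ the values $\pi_1,\pi_2$ in $z[t]$ yields an assignment, at which $f$ still has the value $f(z[t])$. Evaluating the two patterns at this assignment, we obtain
\begin{equation}\label{eq:pat}
\begin{aligned}
  u_i(t)=t&\iff\pi_i\text{ fixes }P(z,t)\text{ pointwise}\qquad(i=1,2),\\
  u_1(t)=u_2(t)&\iff\pi_1\text{ and }\pi_2\text{ agree on }P(z,t).
\end{aligned}
\end{equation}

In the free group on the letters, write $u_i$ as $\bar u_i$ times a product of factors $w^{-1}k_j^{\pm1}w$, where neither $\bar u_i$ nor any conjugator $w$ contains $k_1$ or $k_2$. Taking $\pi_1=\pi_2=\mathrm{id}$ in \eqref{eq:pat} shows that $\bar u_i$ is the identity on $[2,3]$ at every $z\in Z_0$. Let $w_\nu^{-1}k_1^{\varepsilon_\nu}w_\nu$, for $\nu=1,\dots,d$, be the factors of $u_1$ which involve $k_1$.

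\emph{Step 3: the points $w_\nu(t)$ cancel except at one place.} Fix $z\in Z_0$ and a generic $t$, and write $P=P(z,t)$. For $p>0$ outside $E'(z)\cup\N$, let $e(p)$ be the sum of the $\varepsilon_\nu$ with $w_\nu(t)=p$. All the points $w_\nu(t)$, and all points of $P$, are among these $p$. We claim that
\begin{equation}\label{eq:claim}
  e(p)=1\text{ for }p\in P,\qquad e(p)=0\text{ for }p\notin P,\qquad|P|\leq1.
\end{equation}

Let $\pi_1,\pi_2$ be the identity outside a small neighbourhood of $p$. If no conjugator maps $t$ to $p$, then $u_1(t)=t$ whatever $\pi_1$ is. So $p\notin P$ and $e(p)=0$.

Otherwise, by genericity, the conjugators which map $t$ to $p$ all agree with a single map $w$ on a neighbourhood $O\subseteq(2,3)$ of $t$. Shrinking $O$, we may assume that the other conjugators map $O$ off $w[O]$, and that $\pi_1,\pi_2$ are the identity outside $w[O]$. On $O$ we then have
\[
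  u_i=w^{-1}\circ u_i^p(\pi_1,\pi_2)\circ w,
\]
where $u_i^p$ is the word in $k_1,k_2$ read off from the factors whose conjugator maps $t$ to $p$. With $\pi_2=\mathrm{id}$ we get $u_1^p=\pi_1^{e(p)}$. An increasing map and its nonzero powers have the same fixed points. So \eqref{eq:pat} shows that $e(p)\neq0$ exactly when $p\in P$.

Now let $p\in P$ and $e=e(p)$. Take $p$ as origin, and let $\pi_j(q)=\lambda_jq+\alpha_j$ near $0$. Here $\lambda_1,\lambda_2>0$ are arbitrary and $\alpha_1,\alpha_2$ are small enough in terms of them. Near $0$,
\[
  u_1^p(q)=\lambda_1^{e}\lambda_2^{e'}q+D_1\alpha_1+D_2\alpha_2
\]
for an integer $e'$ and Laurent polynomials $D_1,D_2$ in $\lambda_1,\lambda_2$. (These are the abelianised Fox derivatives~\cite{Fox} of the word.) By \eqref{eq:pat}, $u_1^p(0)=0$ whenever $\alpha_1=0$, so $D_2=0$.

If $\alpha_j=(1-\lambda_j)q_0$ for a small $q_0\neq0$, then both $\pi_j$ fix $q_0$, and hence so does $u_1^p$. Thus $(1-\lambda_1)D_1=1-\lambda_1^{e}\lambda_2^{e'}$. Putting $\lambda_1=1$ gives $e'=0$, so
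\[
  D_1=\frac{1-\lambda_1^{e}}{1-\lambda_1}.
\]
Symmetrically, $u_2^p(0)=D\alpha_2$, where $D$ depends only on $\lambda_2$. When $\alpha_1=\alpha_2\neq0$, the maps $\pi_1,\pi_2$ agree on $P$, so \eqref{eq:pat} gives $D_1=D$. Hence $D_1$ is constant. As $e\neq0$, this means $e=1$.

Finally, suppose $p,p'\in P$ are distinct. Let $\beta,\beta'\geq0$ be small tent functions centred at $p,p'$. For $\theta\in[0,1]$, take $\pi_2=\mathrm{id}$ and $\pi_1=\mathrm{id}+(1-\theta)\beta-\theta\beta'$. Since $e(p)=e(p')=1$, we have $u_1(t)>t$ at $\theta=0$ and $u_1(t)<t$ at $\theta=1$. By continuity $u_1(t)=t$ for some $\theta$. But $\pi_1$ never fixes both $p$ and $p'$, contradicting \eqref{eq:pat}. This proves \eqref{eq:claim}.

\emph{Step 4: applying Proposition~\ref{prp:words}.} By \eqref{eq:claim}, $\sum_\nu\varepsilon_\nu=|P(z,t)|\leq1$ whenever $z\in Z_0$ and $t$ is generic. As $P(z_1,t_1)\neq\emptyset$, the sum is $1$, and each such $P(z,t)$ is a singleton $\{p_t\}$. For generic $t<t'$, \eqref{eq:claim} and \eqref{eq:P} give
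\[
  \sum_\nu\varepsilon_\nu\one_{(w_\nu(t),\,w_\nu(t')]}
  =\one_{(-\infty,\,p_{t'}]}-\one_{(-\infty,\,p_t]}
  \leq\one_{[\max(r,h_z(r)),\,m]}.
\]
Taking limits in $L^1$, we see that \eqref{eq:rho} holds at every $z\in Z_0$ and for every $t\in[2,3]$.

Delete from the $w_\nu$ all twists outside $A\cup\{h\}$, which does not change their values on $Z_0$. Let $\Gamma$ consist of $h$ and the remaining letters. Take an integer $L\geq3$ which exceeds all points of $Q(z_0)$, and beyond which the compressors in $\Gamma$ are the identity.

Let $[a,m]$ be the one free cell of $h$, and freeze the rest of $[0,L]$. For $\gamma\neq h$, cut $[0,L]$ at the integers and at the points of $Q(z_0)$, and prescribe the images given by $\gamma_{z_1}$. Freeze the cells outside $(j,l'+1)$ if $\gamma=g_{j,l'}$, and the cells in $[0,j]$ if $\gamma$ is a twist of type $(j,E'')$.

Given a choice for these data, change $z_1$ on $[0,L]$ accordingly. By induction on length, every term of $Q$ keeps its value. So the conditions of Definition~\ref{def:Z} still hold, and the result lies in $Z_0$. Thus \eqref{eq:rho} holds for every choice, contrary to Proposition~\ref{prp:words}.
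\end{proof}

\section{Conclusion}\label{sec:conc}

\begin{Thm}\label{thm:main}
If $\ZFC$ with a weakly compact cardinal is consistent, then $\IZF+\RRS$ proves neither $\Dir$ nor Reflection. In particular, Collection does not imply Reflection over the other axioms of $\IZF$.
\end{Thm}
\begin{proof}
Work in $\ZFC$ with a weakly compact cardinal. The Kripke model is definable, and by Theorem~\ref{thm:IZF} and soundness its root forces each theorem of $\IZF+\RRS$. Let $\varphi(x,y)$ be the formula which Lemma~\ref{lma:root} provides for $R$. It holds of all arguments at the leaves, so by Proposition~\ref{prp:total} the root forces that $\varphi$ directs the universe. Hence
\begin{align*}
  &\IZF+\RRS\text{ proves Reflection}\\
  &\quad\Rightarrow\ \IZF+\RRS\text{ proves }\Dir&&\text{Lemma~\ref{lma:dir}}\\
  &\quad\Rightarrow\ {\Vdash}\ \text{``$\varphi$ directs an inhabited set''}&&\text{Theorem~\ref{thm:IZF}}\\
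  &\quad\Rightarrow\ R\text{ directs a nonempty root set}&&\text{Lemma~\ref{lma:root}.}
\end{align*}
The last statement contradicts Theorem~\ref{thm:nodir}. A derivation of the relevant instance of either schema would therefore yield a contradiction in the metatheory.
\end{proof}

The model has only two levels, so the theorem remains true if the logic is strengthened by the schema $\varphi\lor(\varphi\to\psi\lor\neg\psi)$ and by the double negation of every theorem of $\ZF$. On the other hand, Dependent Choice has to fail in it. Together with $\RRS$ it gives Relativised Dependent Choice~\cite{Aczel}, which allows Collection to be iterated $\omega$ times and so proves $\Dir$.

The weakly compact cardinal is used only for Lemma~\ref{lma:M}, and we do not know whether the consistency of $\ZF$ suffices for Theorem~\ref{thm:main}. Since $\RRS$ holds in the model, the argument does not decide whether $\IZF$ proves $\RRS$. Nor does it decide the weaker principle of partial reflection, that each true statement holds in some transitive set containing its parameters. Clause (R3) quantifies over all root functions, and we have used that $R$ keeps its meaning in the reflecting set.

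\end{document}
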